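\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathsf{G}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\Le}{\mathsf{L}}
\newcommand{\Ha}{\mathsf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\dlog}{d\log}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\SL}{\mathrm{SL}}
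\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Cluster Structures on Generalized Double Bruhat Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a simply connected complex semisimple group. Lu and Mouquin attached a generalized double Bruhat cell to a pair of positive braids and a conjugacy class $C$ of $\G$. Shen and Weng found cluster structures on these cells for $C=\{e\}$ and asked about the other classes.

We construct cluster structures, for all pairs of braids, whenever $C$ is birationally induced from a spherical class of a Levi subgroup. This covers every conjugacy class in types $\mathrm A_n$, $\mathrm B_2$, $\mathrm B_3$, $\mathrm C_3$, $\mathrm D_4$, $\mathrm D_5$ and $\mathrm G_2$. For each parabolic subgroup we also obtain a family of decorated cells whose coordinate ring is an upper cluster algebra.

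In general the answer is negative. For every $n\geq 4$ we exhibit a class of $\Sp_{2n}$ none of whose cells carries a cluster structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cluster Structures on Generalized Double Bruhat Cells}

Berenstein, Fomin and Zelevinsky \cite{BFZ} proved that coordinate rings of double Bruhat cells are upper cluster algebras. Shen and Weng \cite{SW} replaced the two Weyl group elements by positive braids $b$ and $d$. Their main theorem realizes the coordinate rings of the resulting double Bott-Samelson cells as upper cluster algebras and cluster Poisson algebras. It has since been extended to braid varieties \cite{CGGLSS,GLSB} and to open Richardson varieties in twisted products of Kac-Moody flag varieties \cite{BY}.

A different extension comes from Poisson geometry. Let $\G$ be a simply connected complex semisimple group with opposite Borel subgroups $\B_\pm$. For a word $(i_1,\dots,i_m)$ of $b$, put
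\[
\B_\pm b\B_\pm:=\B_\pm s_{i_1}\B_\pm\times_{\B_\pm}\dots\times_{\B_\pm}\B_\pm s_{i_m}\B_\pm .
\]
For a conjugacy class $C\subset\G$, Lu and Mouquin \cite{LM} introduced the \emph{generalized double Bruhat cell}
\[
\G^{b,d}_C:=\left\{(x,y)\in\B_+b\B_+\times\B_-d\B_- \ \middle|\ xy^{-1}\in C\right\},
\]
where $xy^{-1}$ is computed after multiplying out $x$ and $y$. The decorated double Bott-Samelson cell is the case $C=\{e\}$. Shen and Weng asked whether their construction can be generalized to include all of these cells \cite[\S1.4]{SW}. In this paper we study whether their cluster structures can be.

The closest earlier results concern $b=d=e$. When the elements of $\G$ are framed by Borel subgroups, the union of the cells over all classes is a moduli space of local systems on a punctured disk, and its cluster structure is known \cite{SS,GS,Shen}. For a parabolic subgroup, Ip \cite{Ip} constructed a quiver and a homomorphism from the quantum group to its quantum torus algebra. Our tori for induced classes are built on the same doubled word as his quiver.

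Fixing a conjugacy class amounts to fixing Casimir functions. We therefore call a fiber of the map from a cluster Poisson variety to a torus, given by Casimir monomials, a \emph{Casimir fiber}; see Appendix \ref{app seeds}. We say that a variety \emph{has a cluster structure} if it admits a birational map to a Casimir fiber that identifies the two rings of regular functions.

\begin{defn}\label{induced}
A parabolic subgroup $\Pa$ is \emph{adapted} to $g\in\G$ if
\[
Z_\G(g)\subset\Pa\qquad\text{and}\qquad\dim Z_\Le(\bar g)=\dim Z_\G(g),
\]
where $\bar g$ is the image of $g$ in the Levi quotient $\Le$ of $\Pa$. The class of $g$ is \emph{spherically induced} if, for some adapted $\Pa$, the $\Le$-class of $\bar g$ is spherical, that is, a Borel subgroup of $\Le$ has a dense orbit on it.
\end{defn}

This is birational induction in the sense of \cite{Nam,Amb}. Regular classes, even unipotent classes, semisimple classes whose centralizer is a Levi subgroup, and spherical classes are all spherically induced.

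\begin{thm}[Theorem \ref{main X} and Proposition \ref{all classes}]\label{intro X}
If $C$ is spherically induced, then $\G^{b,d}_C$ has a cluster structure for all $b$ and $d$. If the simple factors of $\G$ are of types $\mathrm A_n$, $\mathrm B_2$, $\mathrm B_3$, $\mathrm C_3$, $\mathrm D_4$, $\mathrm D_5$ or $\mathrm G_2$, then this applies to every conjugacy class.
\end{thm}

To obtain upper cluster algebras we decorate the parabolic subgroup and let the eigenvalues vary. Let $\Pa=\Le\U_\Pa$ be parabolic, let $\Pa'=[\Pa,\Pa]$, and let $Z$ be a connected component of the center of $\Le$. Define
\[
\G^{b,d}_{\Pa,Z}:=\left\{(x,y,h\Pa')\in\B_+b\B_+\times\B_-d\B_-\times\G/\Pa'\ \middle|\ h^{-1}xy^{-1}h\in Z\U_\Pa\right\}.
\]

\begin{thm}[Theorem \ref{main A}]\label{intro A}
The variety $\G^{b,d}_{\Pa,Z}$ is smooth, and $\cO(\G^{b,d}_{\Pa,Z})$ is an upper cluster algebra of full rank, with invertible frozen variables.
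\end{thm}

For $\Pa=\G$ and $Z=\{e\}$ this is the upper cluster algebra statement of \cite[Theorem 1.1]{SW} in finite type. For $\G=\SL_n$, every $\G^{b,d}_C$ is birational, with the same regular functions, to a space obtained from some $\G^{b,d}_{\Pa,Z}$ by fixing the point of $Z$ and dividing by the torus $\Pa/\Pa'$.

The proofs trade the conjugacy class for extra braid letters on an open subset. This produces an open torus on which the quasi-Hamiltonian $2$-form of \cite{AMM,Boa} has constant coefficients. We compute with this form in the manner of Mellit \cite{Mel}. The seed is then read off from the divisors outside the torus, following the blow-up description of Gross, Hacking and Keel \cite{GHK}. A $2$-form is used to determine the quiver in \cite{GLSB} as well.

\subsection{Cells without Cluster Structures}

One would like Theorem \ref{intro X} to hold for all classes in all groups. This is false, however the notion of a cluster structure is varied, as long as it includes the Laurent phenomenon.

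Let $n\geq4$, and put $n_+=2\lceil n/2\rceil$ and $n_-=2\lfloor n/2\rfloor$. Let $C_n\subset\Sp_{2n}$ be the class whose eigenvalues $\pm1$ have multiplicities $n_\pm$ and Jordan types $(2,1,\dots,1)$.

\begin{thm}[Theorem \ref{main negative}]\label{intro negative}
For any $b$ and $d$, the ring $\cO(\G^{b,d}_{C_n})$ is not contained in a Laurent polynomial ring with the same fraction field. In particular it is neither a cluster algebra nor an upper cluster algebra, and $\G^{b,d}_{C_n}$ has no cluster structure.
\end{thm}

\begin{cor}
All generalized double Bruhat cells of $\Sp_{2n}$ have cluster structures if and only if $n\leq3$.
\end{cor}

The obstruction is that the tropical space of the cell is the product of a vector space with $\RR^{n_-}/\{\pm1\}$, which is not a manifold. The idea behind it is the birational invariance of dual complexes \cite{dFKX}. We give a direct argument.

\subsection{Further Questions}

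We have not classified the classes whose cells have cluster structures.

\begin{prob}
Determine these classes. In particular, do all cells have cluster structures in types $\mathrm B_n$ $(n\geq4)$, $\mathrm D_n$ $(n\geq6)$, $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$ and $\mathrm F_4$?
\end{prob}

We also leave open whether the Donaldson-Thomas transformations of our seeds are cluster transformations, and how the cluster Poisson brackets compare with the bracket of \cite{LM}.

\section{Generalized Double Bruhat Cells}

\subsection{A Normal Form}

Let $\T=\B_+\cap\B_-$, let $\U_\pm$ be the unipotent radicals of $\B_\pm$, and let $\rho$ be the sum of the fundamental weights. We write $[g]_0$ for the $\T$-component of $g\in\B_-\B_+$. This open set is the non-vanishing locus of a single regular function on $\G$.

Choose root subgroups $e_{\pm i}$ and lifts $\dot s_i$ so that $\sigma_i(z):=e_i(z)\dot s_i$ is the matrix $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ in the $i$th copy of $\SL_2$. Then
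\begin{equation}\label{gauss}
\sigma_i(z)=e_{-i}(z^{-1})\,z^{\alpha_i^\vee}\,e_i(-z^{-1})\qquad(z\neq0).
\end{equation}
For a word $\gamma=(i_1,\dots,i_N)$ put $\sigma_\gamma(z)=\sigma_{i_1}(z_1)\cdots\sigma_{i_N}(z_N)$. Let $w$ be the image of $\gamma$ in the Weyl group. For $h\in\T$ we have
\begin{equation}\label{weights}
h\,\sigma_\gamma(z)=\sigma_\gamma(h\cdot z)\,w^{-1}(h),
\end{equation}
where $h$ acts diagonally on $\AAA^N$ with determinant $h^{\rho-w\rho}$.

If $\gamma$ is reduced, we write $\sigma_w$ for $\sigma_\gamma$. In this case $\sigma_w(z)=x_w(z)\dot w$, and $x_w$ is an isomorphism from $\AAA^N$ onto $\U_w:=\U_+\cap\dot w\U_-\dot w^{-1}$.

\begin{defn}
For a word $\beta$ of length $l$ and a variety $\cZ$ with a map $\mu:\cZ\to\G$, let
\[
Y^\beta(\cZ):=\left\{(t,z,y)\in\T\times\AAA^l\times\cZ\ \middle|\ t\,\sigma_\beta(z)\,\mu(y)\in\B_-\B_+\right\}.
\]
On $Y^\beta(\cZ)$ we write $t\sigma_\beta(z)\mu(y)=u_-au_+$ with $u_\pm\in\U_\pm$ and $a\in\T$.
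\end{defn}

Put $\cZ_{\Pa,Z}:=\G\times_{\Pa'}(Z\U_\Pa)$, with $\mu[h,p]=hph^{-1}$.

\begin{lem}\label{normal form}
Let $\beta$ be the reversed word of $d$ followed by the word of $b$. Then
\[
\G^{b,d}_C\cong Y^\beta(C^{-1})\qquad\text{and}\qquad\G^{b,d}_{\Pa,Z}\cong Y^\beta(\cZ_{\Pa,Z^{-1}}).
\]
\end{lem}

\begin{proof}
Let $d^\circ$ be the reversed word of $d$. Since $\sigma_i(z)^{-1}=e_{-i}(z)\dot s_i^{-1}$, the two twisted products are parametrized bijectively by $x=\sigma_b(z')b_+$ and $y=\sigma_{d^\circ}(z'')^{-1}b_-$, with $b_\pm\in\B_\pm$. Put $z=(z'',z')$ and $g=\sigma_b(z')^{-1}(xy^{-1})^{-1}\sigma_b(z')$. Then $\sigma_\beta(z)g=b_-b_+^{-1}$, and the pair $(b_-,b_+)$ is determined by this product together with the free parameter $t=[b_-]_0$. This gives the first isomorphism. For the second, also replace $h$ by $\sigma_b(z')^{-1}h$.
\end{proof}

\subsection{A Central Extension by $2$-Forms}

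Let $\kappa$ be the Killing form. For maps $f,g$ from a smooth variety $X$ to $\G$, define the $2$-form
\[
(f|g):=\kappa\left(f^{-1}df\wedge dg\,g^{-1}\right).
\]
Expanding both sides gives $(f|g)+(fg|h)=(g|h)+(f|gh)$. Hence the pairs $(f,\eta)$, with $\eta$ a regular $2$-form on $X$, form a group under
\[
(f,\eta)(g,\theta)=\big(fg,\ \eta+\theta+(f|g)\big).
\]
We write $[f]=(f,0)$. Then $[f]^{-1}=[f^{-1}]$, and the elements $(e,\eta)$ are central. We use two rules throughout.
\begin{enumerate}
\item[(R1)] If $f$ or $g$ is constant, then $[f][g]=[fg]$.
\item[(R2)] If $f$ and $g$ take values in one parabolic subgroup, then $(f|g)$ depends only on their Levi components. In particular $[f][g]=[fg]$ if one of them takes values in the unipotent radical.
\end{enumerate}
Put $\hat\sigma_\gamma(z)=[\sigma_{i_1}(z_1)]\cdots[\sigma_{i_N}(z_N)]$. For a reduced word the two rules give
\[
\hat\sigma_w(z)=[x_w(z)][\dot w]=[\sigma_w(z)].
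\]

For a torus $S$, let $\Omega_S$ be the wedge of the forms $\dlog x_i$ over a basis of characters. We call a $2$-form on $S$ \emph{constant} if it is a rational combination of the forms $\dlog x_i\wedge\dlog x_j$. We regard it as a skew form on rational cocharacters.

\subsection{Braid Charts}

Let $\cZ$ be a smooth irreducible variety with a map $\mu:\cZ\to\G$ and a nowhere vanishing top form $\vol$.

\begin{defn}
A \emph{braid chart} is an open subset $\cZ^\circ\cong\AAA^N\times F$ on which
\[
\mu=\sigma_\gamma(z)\,b_+ .
\]
Here $\gamma$ is a word of length $N$, and $b_+$ is a map to $\B_+$ such that $\tau:=[b_+]_0$ depends only on the point of $F$. We define a nowhere vanishing form $\Omega_F$ on $F$ by $\vol=\tau^\rho\,dz_1\wedge\dots\wedge dz_N\wedge\Omega_F$.

Given a lift $\hat\mu=(\mu,\eta_\cZ)$, we call the chart \emph{toric} if the following conditions hold.
\begin{enumerate}
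\item[(T1)] $F=S$ is a torus, $\tau$ is a translate of a homomorphism, and $\Omega_F$ is a scalar multiple of $\Omega_S$.
\item[(T2)] $\hat\mu=\hat\sigma_\gamma(z)[b_+](e,\eta)$ for a constant form $\eta$ on $S$.
\item[(T3)] A cocharacter $n$ of $S$ is zero if it satisfies $\eta(n,\cdot)=0$, is killed by $\tau$, and is orthogonal to all characters of $S$ that extend to units on $\cZ$.
\end{enumerate}
\end{defn}

Suppose that $\T$ acts on $\cZ^\circ$, preserves $\vol$, acts on $\mu$ by conjugation, and acts on $z$ as in \eqref{weights}. Then $h\in\T$ multiplies $\tau$ by $w^{-1}(h)h^{-1}$, so it preserves $\tau^\rho\,dz_1\wedge\dots\wedge dz_N$. Therefore
\begin{equation}\label{invariance}
\Omega_F\ \text{is $\T$-invariant.}
\end{equation}

We need the following dimension formula.

\begin{thm}[\cite{CCC}, {\cite[Theorem 1.1]{Lu}}]\label{dimension formula}
Let $O$ be a spherical conjugacy class of a connected reductive group, and let $w$ label the Bruhat cell that meets $O$ densely. Then $\dim O=l(w)+\rk(1-w)$.
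\end{thm}

\begin{prop}\label{charts}
Let $\Pa=\Le\U_\Pa\supset\B_+$ be a parabolic subgroup with $\Le\supset\T$. Each of the following varieties, with $\mu[h,p]=hph^{-1}$, admits $\vol$, $\hat\mu$ and a toric braid chart:
\begin{enumerate}
\item[(a)] $\cZ=\G\times_\Pa(O\U_\Pa)$, where $O$ is a spherical conjugacy class of $\Le$;
\item[(b)] $\cZ=\cZ_{\Pa,Z}$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat (a) in Steps 1--4. Put $\B_\Le=\B_+\cap\Le$.

\smallskip
\emph{Step 1. The lift.} Fix $c\in O$. For $\ell=qcq^{-1}$ with $q\in\Le$, put $\hat\ell=[q][c][q]^{-1}$. If $k$ takes values in $Z_\Le(c)$, then $[k][c]=[c][k]$ by (R1). So $\hat\ell$ descends from $\Le$ to $O$.

For $p=\ell v$ with $v\in\U_\Pa$, put $\hat p=\hat\ell\,[v]$. By (R2), $[q]\hat p[q]^{-1}=\widehat{qpq^{-1}}$ for every $\Pa$-valued $q$. Hence $\hat\mu:=[h]\hat p[h]^{-1}$ descends to $\cZ$.

\smallskip
\emph{Step 2. The open orbit in $O$.} Let $O^\circ\subset\B_\Le w\B_\Le$ be the open $\B_\Le$-orbit. Take $c=\dot wb_0\in O^\circ$ with $b_0\in\B_\Le$. The map $O^\circ\to\B_\Le w\B_\Le/\B_\Le$ is equivariant. So conjugation identifies $O^\circ$ with $\U_w\times F$, where $F=O^\circ\cap\dot w\B_\Le$ is one orbit of the group $\B_\Le\cap\dot w\B_\Le\dot w^{-1}$. By Theorem \ref{dimension formula}, $\dim F=\rk(1-w)$.

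Consider the map $F\to\T$, $\dot wb'\mapsto[b']_0$. It is invariant under the unipotent radical of that group, and $s\in\T$ multiplies it by $w^{-1}(s)s^{-1}$. Its image therefore has dimension $\dim F$. By homogeneity its fibers are finite, so the connected unipotent radical acts trivially on $F$. Thus $F\cong S:=\T/Z_\T(c)$, and $s\mapsto w^{-1}(s)s^{-1}$ has finite kernel on $S$.

Taking $q=x_w(z')s$ in Step 1 gives
\begin{equation}\label{levi chart}
\hat\ell=\hat\sigma_w(z')[b_\Le](e,\eta),\qquad b_\Le=w^{-1}(s)\,b_0\,s^{-1}x_w(z')^{-1},\qquad\eta=\big(w^{-1}(s)\,\big|\,s^{-1}\big).
\end{equation}
The form $\eta$ is constant. It descends to $S$ because the other terms do.

\smallskip
\emph{Step 3. Induction.} Let $w_\Le$ be the longest element of the Weyl group of $\Le$, and let $u=w_0w_\Le$. Then $z\mapsto\sigma_u(z)\Pa$ parametrizes the open cell of $\G/\Pa$. Moreover $\U_{u^{-1}}=\U_\Pa$ and $\dot u\B_\Le\dot u^{-1}\subset\B_+$.

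Let $\cZ^\circ$ consist of the points $[\sigma_u(z),\ell v]$ with $\ell\in O^\circ$ and $v\in\U_\Pa$. Put $\ddot u=\sigma_{u^{-1}}(0)$, and define $z''$ by
\[
b_\Le vb_\Le^{-1}=\sigma_{u^{-1}}(z'')\,\ddot u^{-1}.
\]
Then $(z,z',z'',s)$ identifies $\cZ^\circ$ with $\AAA^N\times S$. By (R1) and (R2),
\begin{equation}\label{induced chart}
\hat\mu=\hat\sigma_u(z)\,\hat\sigma_w(z')\,\hat\sigma_{u^{-1}}(z'')\,[b_+]\,(e,\eta),\qquad b_+=(\ddot u^{-1}b_\Le\dot u^{-1})\,x_u(z)^{-1}\in\B_+ .
\end{equation}
So $\gamma$ is the concatenation of reduced words of $u$, $w$ and $u^{-1}$, and $\tau$ is a translate of $s\mapsto u(w^{-1}(s)s^{-1})$. This homomorphism has finite kernel, so (T2) and (T3) hold.

\smallskip
\emph{Step 4. The volume form.} The class $O$ has an $\Le$-invariant volume form. Indeed, the centralizer $\Ha$ of the semisimple part of $c$ is connected, so it acts on $\mathfrak l/\mathfrak h$ with determinant $1$, and unipotent classes of $\Ha$ are symplectic. The determinants of $\Pa$ on $\mathfrak u_\Pa$ and on $\mathfrak g/\mathfrak p$ cancel. Hence $\cZ$ has a $\G$-invariant volume form $\vol$.

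The torus $\T$ acts on $(z,z',z'')$ as in \eqref{weights}, and it acts transitively on $S$ by translations. Now \eqref{invariance} gives (T1).

\smallskip
\emph{Step 5. Case (b).} For $p=\zeta v$ with $\zeta\in Z$ and $v\in\U_\Pa$, put $\hat p=[\zeta][v]$. The center of $\mathfrak l$ is orthogonal to $[\mathfrak l,\mathfrak l]$. So $[q]\hat p[q]^{-1}=\widehat{qpq^{-1}}$ for $\Pa'$-valued $q$, and $\hat\mu=[h]\hat p[h]^{-1}$ again descends.

Let $S_1\subset\T$ be generated by the simple coroots outside $\Le$, so that $S_1\cong\Pa/\Pa'$. Let $\cZ^\circ$ consist of the points $[\sigma_u(z)s,\zeta v]$ with $s\in S_1$. We have
\[
[s][\zeta][s]^{-1}=[\zeta]\big(e,2(s|\zeta)\big).
\]
Step 3, with $v$ replaced by $svs^{-1}$, therefore gives \eqref{induced chart} with
\[
w=e,\qquad b_\Le=\zeta,\qquad S=S_1\times Z,\qquad\eta=2(s|\zeta).
\]
Here we regard $Z$ as a torus by choosing a base point.

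The characters of $Z$ are units on $\cZ$, and $\kappa$ pairs the Lie algebras of $S_1$ and $Z$ perfectly. This gives (T3). Since $\Pa'$ has no nontrivial characters, $\cZ$ has a $\G$-invariant volume form. The torus $\T$ is transitive on $S_1$, so by \eqref{invariance} the form $\Omega_F$ is $\Omega_S$ times a scalar and a character of $Z$. Dividing $\vol$ by this character gives (T1).
\end{proof}

\section{Cluster Structures on Generalized Double Bruhat Cells}

\subsection{The Initial Torus}

Let $\cZ$ have a braid chart, and put $Y=Y^\beta(\cZ)$. The form
\[
\Omega:=(t/a)^\rho\ \Omega_\T\wedge dz_1\wedge\dots\wedge dz_l\wedge\vol
\]
is regular and nowhere vanishing on $Y$.

Let $(i_1,\dots,i_L)$ be the concatenation of $\beta$ and $\gamma$, with coordinates $z_1,\dots,z_L$. On $\T\times\AAA^l\times\cZ^\circ$ put $g_k=t\sigma_{i_1}(z_1)\cdots\sigma_{i_k}(z_k)$. Let $E$ be the open subset where all $g_k$ lie in $\B_-\B_+$. Then $E\subset Y$, and we write $g_k=u_k^-a_ku_k^+$ on $E$.

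\begin{lem}\label{torus}
There are coordinates $\xi_1,\dots,\xi_L$ identifying $E$ with $\T\times\Gm^L\times F$, such that
\[
a_0=t,\qquad a_k=a_{k-1}\xi_k^{\alpha_{i_k}^\vee},\qquad a=a_L\tau,\qquad\Omega=\Omega_{\T\times\Gm^L}\wedge\Omega_F .
\]
\end{lem}

\begin{proof}
Suppose that $g_{k-1}\in\B_-\B_+$, and put $i=i_k$. Write $u_{k-1}^+e_i(z_k)=e_i(\xi_k)v$, with $v$ in the unipotent radical of the $i$th minimal parabolic subgroup. Then $\xi_k-z_k$ depends only on the earlier coordinates, and
\begin{equation}\label{slide}
u_{k-1}^+\sigma_i(z_k)=\sigma_i(\xi_k)\,u',\qquad u'=\dot s_i^{-1}v\dot s_i\in\U_+ .
\end{equation}
So $g_k\in\B_-\B_+$ if and only if $\xi_k\neq0$, and \eqref{gauss} gives the formula for $a_k$. The last formula follows from $\xi_1\cdots\xi_L=(a_L/t)^\rho$ and $a=a_L\tau$.
\end{proof}

Now assume that the chart is toric, so that $E$ is a torus. Define a regular $2$-form $\omega$ on $Y$ by
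\[
[t]\,\hat\sigma_\beta(z)\,\hat\mu=[u_-][a][u_+]\,(e,\omega).
\]

\begin{prop}\label{two form}
On $E$ the form $\omega$ is constant, and
\begin{equation}\label{omega}
\omega=\sum_{k=1}^L\Big(a_{k-1}\,\Big|\,\xi_k^{\alpha_{i_k}^\vee}\Big)+(a_L|\tau)+\eta .
\end{equation}
If a cocharacter $n$ of $E$ is orthogonal to all characters that are units on $Y$, and $\omega(n,\cdot)=0$, then $n=0$.
\end{prop}

\begin{proof}
By (R1) and (R2), identity \eqref{slide} remains true with brackets around each factor. So does \eqref{gauss}, because a $2$-form pulled back from a curve vanishes. Moving a torus factor past a unipotent factor contributes nothing, by (R2). Thus the only contributions come from the products $[a_{k-1}][\xi_k^{\alpha_{i_k}^\vee}]$ and $[a_L][\tau]$, and from $\eta$. This proves \eqref{omega}.

Let $n$ be as in the statement. Let $A_k$ and $A_\tau$ be its images in $\mathfrak t$ under $a_k$ and $\tau$. The characters of $t$ and of $a$ are units on $Y$, so $A_0=0$ and $A_L+A_\tau=0$. Also $A_k=A_{k-1}+n_k\alpha_{i_k}^\vee$, where $n_k$ is the $\xi_k$-component of $n$. Pairing $n$ with the cocharacter that scales only $\xi_k$ gives
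\[
0=\kappa(A_{k-1},\alpha_{i_k}^\vee)-\kappa(\alpha_{i_k}^\vee,A_L-A_k+A_\tau)=\kappa(A_{k-1}+A_k,\alpha_{i_k}^\vee).
\]
By induction, all $n_k$ and all $A_k$ vanish. Hence $A_\tau=0$ and $n$ is a cocharacter of $S$. Pairing with cocharacters of $S$ now gives $\eta(n,\cdot)=0$, so $n=0$ by (T3).
\end{proof}

\subsection{Coordinate Rings as Cluster Algebras}

Lemma \ref{torus} and Proposition \ref{two form} show that $(Y,E,\omega)$ satisfies the hypotheses of Proposition \ref{criterion} whenever $\cZ$ has a toric braid chart.

\begin{thm}\label{main A}
The variety $\G^{b,d}_{\Pa,Z}$ is smooth, and its coordinate ring is an upper cluster algebra of full rank.
\end{thm}

\begin{proof}
By Lemma \ref{normal form} it suffices to treat $Y=Y^\beta(\cZ_{\Pa,Z})$. The variety $\cZ_{\Pa,Z}$ is a Zariski locally trivial bundle of affine spaces over $Z\times\G/\Pa'$. We have $\Pic(\G/\Pa')=0$, because $\G$ is simply connected and $\Pa'$ has no nontrivial characters. Since $Y$ is open in $\T\times\AAA^l\times\cZ_{\Pa,Z}$, it is smooth and $\Pic Y=0$. Apply Propositions \ref{charts}(b) and \ref{criterion}.
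\end{proof}

The mutable variables of the initial seed are the equations of the prime divisors in $Y\setminus E$. The exchange matrix is obtained by writing \eqref{omega} in these variables and the frozen ones.

\begin{exmp}
Let $\G=\SL_2$ and $\Pa=\B_+$, and let $\beta$ be empty. A point of $\cZ_{\Pa,\T}$ is a matrix $g=\zeta^{-1}I+v\phi$, with a column $v\neq0$ and a row $\phi$ satisfying $\phi v=\zeta-\zeta^{-1}$. Up to rescaling, the initial mutable variables are $v_1$ and $v_2$. The frozen variables are $t$, $\zeta$ and $g_{11}$, and the exchange relations are
\[
v_1\phi_1=g_{11}-\zeta^{-1},\qquad v_2\phi_2=\zeta-g_{11}.
\]
\end{exmp}

\begin{thm}\label{main X}
If $C$ is spherically induced, then $\G^{b,d}_C$ has a cluster structure.
\end{thm}

\begin{proof}
The class $C^{-1}$ is also spherically induced, so it suffices to treat $Y^\beta(C)$. Choose $g\in C$ and $\Pa\supset\B_+$ as in Definition \ref{induced}. Let $O$ be the class of $\bar g$, and put $\cZ=\G\times_\Pa(O\U_\Pa)$. Then
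\[
\dim\cZ=\dim\G-\dim Z_\Le(\bar g)=\dim C,
\]
and the point $[e,g]$ has stabilizer $Z_\G(g)$. So its orbit is open in $\cZ$, and $\mu$ maps this orbit isomorphically onto $C$.

The complement of $C$ in its closure has codimension at least $2$. Regular functions on $C$ therefore extend to the normalization of the closure, and so they pull back to $\cZ$. Hence $\cO(\cZ)=\cO(C)$.

The varieties $Y^\beta(\cZ)$ and $Y^\beta(C)$ are the non-vanishing loci of the same function, in $\T\times\AAA^l\times\cZ$ and in $\T\times\AAA^l\times C$. So they are birational and have the same regular functions. Apply Propositions \ref{charts}(a) and \ref{criterion} to $Y^\beta(\cZ)$.
\end{proof}

\subsection{Groups in which Every Class is Spherically Induced}

\begin{prop}\label{all classes}
Suppose that the simple factors of $\G$ are of types $\mathrm A_n$, $\mathrm B_2$, $\mathrm B_3$, $\mathrm C_3$, $\mathrm D_4$, $\mathrm D_5$ or $\mathrm G_2$. Then every conjugacy class is spherically induced. In type $\mathrm A$ one can take $\bar g$ central in $\Le$.
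\end{prop}

\begin{proof}
Adapted parabolic subgroups are defined in any connected reductive group. If $\Pa$ is adapted to $g$, then the preimage in $\Pa$ of a parabolic subgroup adapted to $\bar g$ is again adapted to $g$. Take a minimal adapted $\Pa$. Then $\bar g$ has no proper adapted parabolic subgroup in $\Le$.

Let $\bar g=sv$ be the Jordan decomposition. The group $\Ha=Z_\Le(s)$ is connected, because $[\Le,\Le]$ is simply connected. Suppose that a cocharacter $\lambda$ of $\Ha$ defines a parabolic subgroup of $\Ha$ adapted to $v$. Then it defines a parabolic subgroup of $\Le$ adapted to $\bar g$, since $Z_\Le(\bar g)=Z_\Ha(v)$ and the centralizer of $s$ in $Z_\Le(\lambda)$ is $Z_\Ha(\lambda)$. So $\lambda$ is central in $\Le$.

It follows that $\Ha$ and $\Le$ have the same semisimple rank, and that $v$ has no proper adapted parabolic subgroup in $\Ha$. This restricts the component of $v$ in each simple factor of $\Ha$; compare \cite{Nam}.
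\begin{itemize}
\item In type $\mathrm A$, the stabilizer of the flag of kernels of the powers of $v-1$ is adapted. So the component is trivial.
\item In an orthogonal or symplectic factor, let $x=\log v$ have Jordan type $\pi$. If $\pi_p\geq\pi_{p+1}+2$, consider the stabilizer of the isotropic subspace $\ker x\cap\operatorname{im}x^{\pi_p-1}$, of dimension $p$. Passing to its Levi quotient removes two columns of length $p$ from $\pi$ and adds a factor $\mathrm{GL}_p$. This preserves the dimension of the centralizer, so the stabilizer is adapted. Hence consecutive parts of $\pi$, including a final zero, differ by at most $1$. In $\mathfrak{sp}_4$, $\mathfrak{sp}_6$ and $\mathfrak{so}_N$ with $N\leq10$, this leaves only the types $(2^i,1^j)$ and the orthogonal types $(3,2,2,1^j)$. They have height at most $3$.
\item The Jacobson-Morozov parabolic subgroup of an even unipotent element is adapted. In type $\mathrm G_2$ this leaves the classes $1$, $A_1$ and $\tilde A_1$, again of height at most $3$.
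\end{itemize}

Sphericity can be checked on each simple factor $\Le_0$ of $\Le$. If $s$ centralizes $\Le_0$, as it must in type $\mathrm A$, we use Panyushev's theorem that nilpotent orbits of height at most $3$ are spherical \cite{Pan}. Otherwise, by the Borel-de Siebenthal classification, $\Ha\cap\Le_0\subset\Le_0$ is one of
\[
\mathrm A_1^2\subset\mathrm B_2,\quad\mathrm A_1^3,\mathrm A_3\subset\mathrm B_3,\quad\mathrm A_1\mathrm C_2\subset\mathrm C_3,\quad\mathrm A_1^4\subset\mathrm D_4,\quad\mathrm A_1^2\mathrm A_3\subset\mathrm D_5,\quad\mathrm A_1^2,\mathrm A_2\subset\mathrm G_2.
\]
All are symmetric subgroups except $\mathrm A_2\subset\mathrm G_2$, and all are spherical \cite{CCC}. The component of $v$ is trivial in each case, except that it may have type $(2,1,1)$ in the factor $\mathrm C_2\subset\mathrm C_3$.

Up to sign, this last class consists of the elements $f\in\Sp_6$ with $\dim\ker(f-1)=3$ and $\dim\ker(f+1)=2$. By Lemma \ref{pairs} below, it meets $\dot w_0\B_+$ in the pairs $(0,pp^{\mathsf t})$ with $p\in\Gm^3$. These form one $\T$-orbit, so the class meets the open cell $\B_+w_0\B_+$ in one $\B_+$-orbit. Hence it is spherical.
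\end{proof}

\section{Cells without Cluster Structures}

\subsection{A Toric Galois Cover}

Let $\G=\Sp_{2n}$. We take $\B_+$ to consist of the matrices $\left(\begin{smallmatrix}A&AQ\\0&A^{-\mathsf t}\end{smallmatrix}\right)$, with $A$ invertible upper triangular and $Q$ symmetric.

\begin{lem}\label{pairs}
The coset $\dot w_0\B_+$ is isomorphic to the variety of pairs $(R_+,R_-)$ of symmetric $n\times n$ matrices such that all diagonal entries of $R_++R_-$ are nonzero. If $f$ corresponds to $(R_+,R_-)$, then
\[
\dim\ker(f\mp1)=n-\rk R_\pm .
\]
Conjugation by $\mathrm{diag}(h,h^{-1})\in\T$ sends $R_\pm$ to $hR_\pm h$.
\end{lem}

\begin{proof}
The coset consists of the matrices $f=\left(\begin{smallmatrix}0&-A^{-\mathsf t}\\A&AQ\end{smallmatrix}\right)$. Put $D=A^{-1}$ and $R_\pm=D+D^{\mathsf t}\mp Q$. The pair $(R_+,R_-)$ recovers $Q$ and the triangular matrix $D$. A vector $(p,q)$ is a $\lambda$-eigenvector of $f$ exactly when
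\[
p=-\lambda^{-1}D^{\mathsf t}q\qquad\text{and}\qquad(\lambda D+\lambda^{-1}D^{\mathsf t}-Q)q=0 .
\]
Taking $\lambda=\pm1$ gives the kernels. Conjugation replaces $(D,Q)$ by $(hDh,hQh)$.
\end{proof}

From now on let $n\geq4$ and $C=C_n$, so that $C=C^{-1}$. Let $\vol$ be a $\G$-invariant volume form on $C$. Put $Y=Y^\beta(C)$ and $K=\CC(Y)$, and let $\Omega$ be the form of Section 3.1.

\begin{lem}\label{cover}
There are a torus $E'$ and a finite group $\Gamma$ of automorphisms of the variety $E'$ with the following properties.
\begin{enumerate}
\item $K=\CC(E')^\Gamma$, and $\Omega$ pulls back to a scalar multiple of $\Omega_{E'}$.
\item The linear parts of the elements of $\Gamma$ form a group $\{1,\iota\}$, and the fixed space of $\iota$ on real cocharacters has codimension $n_-\geq4$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F=C\cap\dot w_0\B_+$. The map $(z,f)\mapsto x_{w_0}(z)fx_{w_0}(z)^{-1}$ identifies $\AAA^{n^2}\times F$ with the open subset $C\cap\B_+w_0\B_+$. This is a braid chart, and $\Omega_F$ is $\T$-invariant by \eqref{invariance}.

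The eigenvalues $\pm1$ of a symplectic matrix have even algebraic multiplicities. So $C$ is characterized by the two conditions $\dim\ker(f\mp1)=n_\pm-1$. By Lemma \ref{pairs}, $F$ is given by $(\rk R_+,\rk R_-)=(1,1)$ for even $n$, and by $(\rk R_+,\rk R_-)=(0,2)$ for odd $n$.

For even $n$, write
\[
R_+=(p+q)(p+q)^{\mathsf t},\qquad R_-=-(p-q)(p-q)^{\mathsf t}.
\]
The diagonal entries of $R_++R_-$ are $4p_iq_i$. Let $S=\Gm^{2n}$, with coordinates $(p,q)$, and let $\Sigma=\{p=\pm q\}$. Let $\Gamma$ be generated by the translation $(p,q)\mapsto(-p,-q)$ and by $\iota(p,q)=(q,p)$.

For odd $n$, write
\[
R_+=0,\qquad R_-=pq^{\mathsf t}+qp^{\mathsf t}.
\]
Let $S$ be the quotient of $\Gm^{2n}$ by $(p,q)\sim(cp,c^{-1}q)$, and let $\Sigma$ be the locus where $p$ and $q$ are proportional. Let $\Gamma=\{1,\iota\}$.

In both cases $\Gamma$ acts freely on $S\setminus\Sigma$, with quotient $F$. Both $\Sigma$ and the fixed space of $\iota$ have codimension $n_-$. The pullback of $\Omega_F$ has no zeros or poles on $S\setminus\Sigma$, so it is a scalar multiple of $x^m\Omega_S$ for some character $m$. The torus $\T$ acts by $(p,q)\mapsto(hp,hq)$, so $\T$-invariance gives $\iota(m)=-m$. On the other hand, $\Gamma$-invariance gives $\iota(m)=m$. Hence $m=0$.

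By Lemma \ref{torus} we may take $E'=\T\times\Gm^L\times S$.
\end{proof}

\subsection{The Obstruction}

We use two elementary facts about the order of a top form along a divisorial valuation.
\begin{itemize}
\item A wedge of forms $\dlog f_i$ has at most a simple pole.
\item A form of order $k$ has order $r(k+1)-1$ along an extension of the valuation with ramification index $r$.
\end{itemize}

\begin{lem}\label{same volume}
Let $E$ be a torus with $\CC(E)=K$ and $\cO(Y)\subset\cO(E)$. Then $\Omega$ is a nonzero scalar multiple of $\Omega_E$.
\end{lem}

\begin{proof}
Let $\hat C$ be the variety of triples $(s,v_+,v_-)$, where $s\in\G$ is an involution whose eigenspaces $V_\pm$ have dimensions $n_\pm$, and $v_\pm\in V_\pm$. It is smooth and affine. Map it to $\G$ by multiplying $s$ with the two transvections $x\mapsto x+\ip{v_\pm}{x}v_\pm$.

The locus where both vectors are nonzero is an \'etale $\{\pm1\}^2$-cover of $C$, and its complement has codimension at least $2$. Hence $\hat Y:=Y^\beta(\hat C)$ is smooth and affine, $\cO(\hat Y)$ is integral over $\cO(Y)$, and $\Omega$ is regular on $\hat Y$.

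The normalization of $E$ in $\CC(\hat Y)$ therefore maps to $\hat Y$, so $\Omega$ has no poles on it. By the second fact, $\Omega$ has no poles on $E$. Thus $\Omega=f\Omega_E$ for a nonzero Laurent polynomial $f$.

Take a toric divisorial valuation of $\CC(E)$ and extend it to $\CC(E')$. Along the extension $\Omega_E$ has a simple pole, while $\Omega$ has at most a simple pole by Lemma \ref{cover}(1). So $f$ has nonnegative order along every toric valuation, and $f$ is constant.
\end{proof}

\begin{thm}\label{main negative}
There is no torus $E$ with $\CC(E)=K$ and $\cO(Y)\subset\cO(E)$.
\end{thm}

\begin{proof}
Suppose that $E$ exists, with coordinates $x_1,\dots,x_D$. By Lemmas \ref{cover} and \ref{same volume}, $\Omega_E=c\,\Omega_{E'}$ with $c\in\CC^\times$.

For a real cocharacter $v\in\RR^D$ of $E'$, let $\nu_v$ be the monomial valuation of $\CC(E')$ with weight $v$. Put
\[
\varphi(v)=\big(\nu_v(x_1),\dots,\nu_v(x_D)\big).
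\]
The map $\varphi:\RR^D\to\RR^D$ is continuous, piecewise linear and positively homogeneous. The $x_i$ are $\Gamma$-invariant, so $\varphi\circ\iota=\varphi$.

We claim that $\nu_v|_K$ is the monomial valuation of $\CC(E)$ with weight $\varphi(v)$. Suppose first that the coordinates of $v$ are linearly independent over $\mathbb Q$. Then each $x_i$ has a single leading monomial on $E'$, say with exponent $m_i$. The ratio $\Omega_E/\Omega_{E'}$ equals $\det(m_1,\dots,m_D)$ plus a term of positive valuation. So this determinant is $c\neq0$. The leading monomials are thus algebraically independent, which proves the claim for such $v$. On a fixed function, both valuations in the claim depend continuously on $v$. Hence the claim holds for all $v$.

Two extensions of a valuation of $K$ to the Galois extension $\CC(E')$ are conjugate under $\Gamma$. So the nonempty fibers of $\varphi$ are exactly the $\iota$-orbits. In particular $\varphi^{-1}(0)=\{0\}$, and $\varphi$ is proper by homogeneity.

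Let $V$ be the fixed space of $\iota$, and consider
\[
\varphi:\RR^D\setminus V\longrightarrow\RR^D\setminus\varphi(V).
\]
This map is proper and locally injective, so it is a local homeomorphism by invariance of domain. The set $\varphi(V)$ is a finite union of polyhedral cones of codimension at least $4$. The target is therefore connected and simply connected. The source is connected as well. We have obtained a connected two-sheeted covering of a simply connected space, which is impossible.
\end{proof}

Together with Lemma \ref{normal form} and the Laurent phenomenon, this proves Theorem \ref{intro negative}.

\appendix
\section{Cluster Structures from Open Tori}

This appendix adapts the description of cluster varieties in \cite{GHK} to our setting; see also \cite{Corti}. We include proofs because the centers of the blow-ups may coincide in a special Casimir fiber.

\subsection{Seeds with Coefficients}\label{app seeds}

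Let $E$ be a torus of dimension $D$, with character lattice $M$, cocharacter lattice $N$, and a constant $2$-form $\omega$.

\begin{defn}
A \emph{seed} $\bs$ is a finite family $(n_k,m_k,\lambda_k)_{k\in J}$, with $n_k\in N$, $m_k\in M$ primitive and $\lambda_k\in\CC^\times$. We require that $\omega(n_k,\cdot)=d_km_k$ with $d_k>0$, and that $n\mapsto\omega(n,\cdot)$ is injective on the span of the $n_k$. We put
\[
X_k=\lambda_kx^{m_k},\qquad\epsilon_{jk}=\ip{n_k}{m_j}.
\]
\end{defn}

Since $d_j\epsilon_{jk}=\omega(n_j,n_k)$, the matrix $\epsilon$ is skew-symmetrizable. The \emph{mutation} at $k$ replaces $E$ by the torus with characters
\[
x'^m=x^m(1+X_k)^{-\ip{n_k}{m}}.
\]
It replaces $(n_k,m_k,\lambda_k)$ by $(-n_k,-m_k,\lambda_k^{-1})$, and for $j\neq k$ it sets
\[
n_j'=n_j+[-\epsilon_{kj}]_+n_k,\qquad m_j'=m_j+[\epsilon_{jk}]_+m_k,\qquad\lambda_j'=\lambda_j\lambda_k^{[\epsilon_{jk}]_+}.
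\]
The result is again a seed, and $\omega$ and $\Omega_E$ are preserved. Let $\up(\bs)\subset\CC(E)$ be the intersection of the Laurent polynomial rings of all tori obtained by sequences of mutations. It has two standard interpretations \cite{FG,GHK}.

\smallskip
\emph{Upper cluster algebras.} Suppose that the $n_k$ are part of a basis of $N$ and that all $\lambda_k=1$. In the dual coordinates, the formulas above are the exchange relations. So $\up(\bs)$ is an upper cluster algebra with invertible frozen variables. It has full rank, because the $m_k$ are linearly independent.

\smallskip
\emph{Casimir fibers.} For an arbitrary seed, enlarge $J$ to a set $I$ by adding frozen indices $a$ whose vectors $m_a$ form a basis of $M$, with $\lambda_a=1$. The conditions on a seed allow us to choose a skew form $\Pi$ on $M_{\mathbb Q}$ with $\Pi(m,m_k)=\ip{n_k}{m}/d_k$ for $k\in J$. The matrix $\Pi(m_a,m_{a'})$, with suitable multipliers at the frozen indices, defines a cluster Poisson variety $\mathscr X$ with $\epsilon_{ak}=\ip{n_k}{m_a}$.

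The functions $X_a=\lambda_ax^{m_a}$ embed $E$ into the initial torus of $\mathscr X$, compatibly with all mutations. The image is obtained by fixing the values of the Casimir monomials $\prod_aX_a^{c_a}$ with $\sum_ac_am_a=0$. Thus the mutations of $E$ cover a Casimir fiber of $\mathscr X$, and $\up(\bs)$ is its ring of regular functions.

\subsection{A Criterion}

Let $n\in N$ be $r$ times a primitive vector, with $r\geq1$. Let $m\in n^\perp$ be primitive, and let $\lambda\in\CC^\times$. Choose a basis $x_1,\dots,x_D$ of characters with $x_2=x^m$, such that $n$ pairs to $r$ with $x_1$ and to $0$ with the others. Put $y=1+\lambda x_2$.

Let $\nu_{n,m,\lambda}$ be the $y$-adic valuation of the field $\CC(x_1y^{-r},x_3,\dots,x_D)(y)$. Explicitly,
\begin{equation}\label{valuation}
\nu_{n,m,\lambda}\Big(\sum_jx_1^jf_j(x_2,\dots,x_D)\Big)=\min_j\left(rj+\ord_yf_j\right).
\end{equation}
The form $\Omega_E$ has order $0$ along this valuation.

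\begin{lem}\label{recognition}
Let $\nu$ be a divisorial valuation of $\CC(E)$ along which $\Omega_E$ has order $0$. Suppose that $\nu$ restricts to $n\neq0$ on characters, and that $\nu(1+\lambda x^m)>0$ for a primitive $m$. Then $\nu=\nu_{n,m,\lambda}$.
\end{lem}

\begin{proof}
The last hypothesis forces $\ip nm=0$, so we may use the coordinates above. We have
\[
\Omega_E=\pm\frac y{y-1}\,\dlog x_1\wedge\dlog y\wedge\dlog x_3\wedge\dots\wedge\dlog x_D .
\]
The wedge has at most a simple pole, so $\nu(y)=1$. Then $z=x_1y^{-r}$ is a unit, and
\[
\Omega_E=\pm\frac1{y-1}\,\dlog z\wedge dy\wedge\dlog x_3\wedge\dots\wedge\dlog x_D .
\]
This form has order $0$, so the residues of $z,x_3,\dots,x_D$ are algebraically independent. Hence $\nu$ is the $y$-adic valuation.
\end{proof}

Divide the indices of a seed into \emph{blocks} according to the value of $(m_k,\lambda_k)$. The vectors $n_k$ in a block $P$ are positive multiples of one vector. Put $n_P=\sum_{k\in P}n_k$ and $\nu_P=\nu_{n_P,m_P,\lambda_P}$, and define
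\[
R(\bs)=\{f\in\cO(E)\mid\nu_P(f)\geq0\text{ for all blocks }P\}.
\]

\begin{lem}\label{upper bound}
We have $\up(\bs)=R(\bs)$.
\end{lem}

\begin{proof}
By \eqref{valuation}, a Laurent polynomial $f$ satisfies $\nu_P(f)\geq0$ exactly when it is still Laurent after one mutation at each index of $P$. So $\up(\bs)\subset R(\bs)$. For the reverse inclusion it suffices to show that $R(\bs)$ is invariant under a mutation at $k$.

Use the coordinates attached to $(n_k,m_k,\lambda_k)$, in which $x_1=x_1'y^r$. Let $r_+$ and $r_-$ be the divisibilities of $n_P$ for the blocks with values $(m_k,\lambda_k)$ and $(-m_k,\lambda_k^{-1})$. An absent block has divisibility $0$. These two blocks cut out the subring
\[
\bigoplus_{j\in\mathbb Z}x_1^j\,y^{\max(-r_+j,\,r_-j)}\,\CC[x_2^{\pm1},\dots,x_D^{\pm1}]\ \subset\ \cO(E).
\]
In terms of $x_1'$ this is the same expression with $(r_+-r,\,r_-+r)$ in place of $(r_+,r_-)$. So it is the corresponding subring of the mutated seed.

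The mutation preserves the partition of the remaining indices into blocks. Let $P$ be one of these blocks. We claim that
\[
\nu_P(1+X_k)=\min\big(0,\ip{n_P}{m_k}\big).
\]
This is clear if the pairing is nonzero. Otherwise it follows from \eqref{valuation}, because the irreducible hypersurfaces $X_k=-1$ and $X_P=-1$ are distinct. Hence $\nu_P$ restricts to $n_P'$ on the new characters.

Put $\epsilon=\ip{n_k}{m_P}$, whose sign is opposite to that of $\ip{n_P}{m_k}$. Then
\[
X_P'/X_P=X_k^{[\epsilon]_+}(1+X_k)^{-\epsilon}
\]
has residue $1$ along $\nu_P$. So $\nu_P(1+X_P')>0$. By Lemma \ref{recognition}, $\nu_P$ is the valuation attached to the block $P$ of the mutated seed. This proves the invariance.
\end{proof}

\begin{prop}\label{criterion}
Let $Y$ be a smooth irreducible variety with an open torus $E$ and a regular $2$-form $\omega$ that is constant on $E$. Assume the following.
\begin{enumerate}
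\item $\Omega_E$ extends to a nowhere vanishing regular form on $Y$.
\item The map $n\mapsto\omega(n,\cdot)$ is injective on the cocharacters orthogonal to all characters that are units on $Y$.
\end{enumerate}
Then $\cO(Y)=\up(\bs)$ for a seed $\bs$ on $E$, so $Y$ has a cluster structure. If $\Pic Y=0$, then $\cO(Y)$ is an upper cluster algebra of full rank.
\end{prop}

\begin{proof}
Let $\Delta\subset Y\setminus E$ be a prime divisor, and let $n\in N$ be the restriction of $\ord_\Delta$ to characters. If $n=0$, then the identity map of $E$ extends to a map into $E$ near the generic point of $\Delta$. This is impossible because $Y$ is separated. So $n\neq0$, and by (2) the vector $\omega(n,\cdot)$ is a positive multiple of a primitive $m\in M$.

The residue of $\omega$ along $\Delta$ vanishes. It is also a nonzero multiple of $\dlog(x^m|_\Delta)$. Hence $x^m|_\Delta$ is a constant $-\lambda^{-1}$. By (1) and Lemma \ref{recognition},
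\[
\ord_\Delta=\nu_{n,m,\lambda}.
\]

For each pair $(m,\lambda)$ that occurs, keep the divisor whose vector $n$ has the largest divisibility. By \eqref{valuation}, a Laurent polynomial that is regular along this divisor is regular along the others with the same pair. The retained triples form a seed $\bs$, by (2). Since $Y$ is normal, Lemma \ref{upper bound} gives
\[
\cO(Y)=R(\bs)=\up(\bs).
\]

Suppose that $\Pic Y=0$. Each prime divisor $\Delta_k\subset Y\setminus E$ is then the divisor of a function $A_k$. This function is a unit on $E$, so it is a character up to a scalar, and $\ord_{\Delta_j}A_k=\delta_{jk}$. Hence the $n_k$ are part of a basis of $N$. By (2) the $m_k$ are linearly independent. So every divisor is retained, and after rescaling the coordinates of $E$ we may assume that all $\lambda_k=1$. Thus $\up(\bs)$ is an upper cluster algebra of full rank.
\end{proof}

\end{document}
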